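# Associahedra and permutohedra are pasting diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the associahedra, permutohedra, multiplihedra, cyclohedra and operahedra of every dimension are pasting diagrams in the manner proposed by Kapranov and Voevodsky. Each has a classical convex realisation with an explicit frame for which its cellular chain complex is a strong Steiner complex. Its faces therefore freely generate a strict $\omega$-category. These results follow from one condition on the edges at a vertex, which also holds for supersolvable zonotopes and for all quotientopes of types $A$ and $B$. For the associahedra we obtain a closed formula for the source and target of every higher associator.

## 1. Introduction

This paper is about reading a convex polytope as a single cell of a higher category. Mac Lane's pentagon is the first interesting case. Its vertices are the bracketings of four letters, its edges are associators, and its interior is a $2$-cell from a composite of three edges to a composite of two. The next associahedron has nine facets. To read it as a $3$-cell, one must split them into two composable diagrams with a common boundary. In higher dimensions such choices have to be made on all faces at once, and no cell may be required to come before itself in a composite.

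The question arises for each of the classical families of coherence polytopes.

| Polytopes | Associahedra | Multiplihedra | Permutohedra | Operahedra |
|---|---|---|---|---|
| Coherence of | a product | a morphism | interchange | operadic composition |

Our aim is to answer it for all of them, in every dimension.

### 1.1. Context

Street [Str87] made the simplices into free $\omega$-categories, the *orientals*. Kapranov and Voevodsky [KV91] proposed to extend this to all polytopes. A generic flag of projections, called a *frame*, divides the facets of each face into lower and upper ones. They announced that these sources and targets always form a pasting scheme.

Laplante-Anfossi, Medina-Mardones and Padrol [LMP24] showed that this is false. A frame may produce loops of faces, and there are polytopes for which every frame does. Thus the existence of a good frame has to be established family by family.

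Good frames are known for simplices and cubes. Low-dimensional associahedra have been oriented by hand, for instance in the definition of a tricategory [GPS95]. To our knowledge, the problem for associahedra and permutohedra of arbitrary dimension has remained open.

### 1.2. Contributions

The *level* of a nonzero vector of $\mathbb R^n$ is the position of its last nonzero coordinate, and its *sign* is the sign of that coordinate. We call a polytope $P\subseteq\mathbb R^n$ *railed* if no two edge vectors issuing from the same vertex have both the same level and the same sign.

Our main result (Theorem 3.4.1) states that if $P$ is railed and $T$ is large enough, then the linear forms

$$\varphi_i=(-1)^{i-1}\sum_{j=1}^n T^{ij}x_j,\qquad 1\le i\le\dim P, \tag{1}$$

are a frame that makes the chain complex of $P$ a strong Steiner complex. Moreover, the source and target relations generate a total order on the faces of $P$.

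We then show that the following are railed in suitable coordinates:

1. the zonotopes of supersolvable arrangements, including the permutohedra of types $A$ and $B$;
2. the quotientopes of types $A$ and $B$, including the associahedra and cyclohedra of Hohlweg and Lange;
3. a class of Minkowski sums of simplices containing Loday's associahedra, the multiplihedra, the operahedra, and the graph associahedra of all chordal graphs.

For the associahedra, the edges are directed by the Tamari order, and we compute all sources and targets in terms of planar trees. We also determine how they interact with grafting.

### 1.3. Outline

Section 2 reviews Steiner complexes and frames. Section 3 introduces railed polytopes and proves the main theorem. Section 4 verifies its hypothesis for the families above, and Section 5 makes the case of associahedra explicit.

### 1.4. Related work

As in [LMP24], we express pasting diagrams in the language of Steiner [Ste04], whereas [KV91] uses Johnson's pasting schemes.

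The total order that we construct is a zigzag order of the kind used in combinatorial generation. Rails in lattice quotients of the weak order appear in [HM21], and supersolvable arrangements are treated in [BCMMM25]. For Minkowski sums of simplices, our condition is the unique parent–child property of [CHMMM23]. Zigzag listings of all faces, for many of the polytopes above, are constructed in [BBMMRV24].

Those works ask that consecutive objects of a list be adjacent. What we add is that *every* incidence of faces points forward in the list, once it is directed by the frame (1). The geometry behind this is close to the description of permutohedra and associahedra as subdivided cubes [SU04].

### 1.5. Preliminaries on polytopes

Faces are nonempty, and a polytope is a face of itself. We write $\vec F$ for the direction space of a face $F$, and $P^\lambda$ for the face of $P$ on which a linear form $\lambda$ is maximal. The normal fan of $P\subseteq\mathbb R^n$ is taken in $(\mathbb R^n)^*$, whatever the dimension of $P$. We use the following standard facts [Zie95].

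- **(P1)** A vertex that does not maximise a linear form has an edge along which that form increases.
- **(P2)** The space $\vec F$ is the annihilator of the normal cone of $F$. The edge vectors at a vertex are, up to positive scalars, the outer normals to the walls of its normal cone.
- **(P3)** The normal fan of a Minkowski sum is the common refinement of the normal fans of the summands.
- **(P4)** The relative interiors of the faces partition $P$. If $h$ is a linear form, then $\operatorname{relint}F$ is the union of the sets $\operatorname{relint}(F\cap h^{-1}(t))$ for $t\in\operatorname{relint}h(F)$ [Roc70, Theorem 6.8].

## 2. Steiner complexes and framed polytopes

### 2.1. Steiner complexes

A *based complex* is a nonnegatively graded chain complex $C$ of free abelian groups with a chosen homogeneous basis, such that $ed=0$, where $e:C_0\to\mathbb Z$ sends each basis element to $1$. For a chain $c$, write $dc=d^+c-d^-c$, where $d^+c$ and $d^-c$ have nonnegative coefficients and disjoint supports. For a basis element $b$ of degree $m$, put

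$$\langle b\rangle_k^\alpha=(d^\alpha)^{m-k}b\qquad(0\le k\le m,\ \alpha=\pm),$$

and put $\langle b\rangle^\alpha_k=0$ for $k>m$.

**Definition 2.1.1** (Strong Steiner complex). The *flow graph* of $C$ has the basis elements as vertices. It has an arrow $a\to b$ when $a$ occurs in $d^-b$ or $b$ occurs in $d^+a$.

The complex is *unital* if $e\langle b\rangle_0^\pm=1$ for every basis element $b$. It is a *strong Steiner complex* if it is unital and its flow graph has no directed cycle.

Steiner associates to $C$ a strict $\omega$-category $\nu C$. Its cells are the finitely supported sequences $(c_k^-,c_k^+)_{k\ge0}$ of nonnegative $k$-chains such that $dc_{k+1}^\pm=c_k^+-c_k^-$ and $ec_0^\pm=1$.

**Theorem 2.1.2** ([Ste04, Proposition 3.7 and Theorem 6.1]). *Let $C$ be a strong Steiner complex.*

1. *For each $k$, there is no cyclic sequence of basis elements $b_i$ of degree $>k$ such that the supports of $\langle b_i\rangle_k^+$ and $\langle b_{i+1}\rangle_k^-$ meet for all $i$.*
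2. *The $\omega$-category $\nu C$ is freely generated, in the sense of polygraphs, by the cells $\langle b\rangle$.*

The sequences excluded in (1) are the loops that obstruct the construction of Kapranov and Voevodsky.

### 2.2. Frames

**Definition 2.2.1** (Cellular chains). Suppose that $\vec F$ is oriented for every face $F$ of a polytope $P$, the empty basis being positive when $F$ is a vertex.

Let $E$ be a facet of $F$, and let $\xi$ be a linear form with $F^\xi=E$. A vector $u\in\vec F$ is *outward* if $\xi(u)>0$. Put $[F:E]=1$ if an outward vector followed by a positive basis of $\vec E$ is a positive basis of $\vec F$, and $[F:E]=-1$ otherwise.

The based complex $C(P)$ has the faces of $P$ as basis, with $dF=\sum_E[F:E]\,E$. We call $E$ a *target* of $F$ if $[F:E]=1$, and a *source* otherwise.

**Definition 2.2.2** (Frame). A *frame* on $P$ is a sequence of linear forms $\varphi_1,\dots,\varphi_{\dim P}$ such that $\pi_k=(\varphi_1,\dots,\varphi_k)$ is injective on every $k$-face. It orients each $k$-face by $\varphi_k\wedge\dots\wedge\varphi_1$.

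By choosing the outward vector in $\ker\pi_{k-1}$, one sees that $E$ is a target of a $k$-face $F$ exactly when $\pi_kE$ is an upper facet of $\pi_kF$ with respect to the last coordinate. This is the rule of [KV91].

**Proposition 2.2.3** (cf. [KV91, LMP24]). *For every frame on $P$, the complex $C(P)$ is unital.*

*Proof.* See Appendix A. ∎

It remains to find frames whose flow graph is acyclic.

## 3. Railed polytopes

### 3.1. The echelon orientation

Let $W\subseteq\mathbb R^n$ be a subspace of dimension $k$. By Gaussian elimination, its nonzero vectors have exactly $k$ different levels $j_1<\dots<j_k$, and it has a basis $w_1,\dots,w_k$ with $w_i$ of level $j_i$. The form $x_{j_1}\wedge\dots\wedge x_{j_k}$ does not vanish on this basis.

**Definition 3.1.1** (Echelon orientation). Write $\operatorname{Lev}W=\{j_1,\dots,j_k\}$. The *echelon orientation* of $W$ is the one given by $x_{j_1}\wedge\dots\wedge x_{j_k}$. For a face $F$, we write $\operatorname{Lev}F$ for $\operatorname{Lev}\vec F$.

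**Proposition 3.1.2.** *Let $P\subseteq\mathbb R^n$ be any polytope. For all large enough $T$, the forms (1) are a frame on $P$, and they induce the echelon orientation on every face.*

*Proof.* Let $W$ be the direction space of a $k$-face, with a positive basis $w_1,\dots,w_k$ as above. The signs in (1) cancel the sign of reversing $k$ factors, so

$$\varphi_k\wedge\dots\wedge\varphi_1=\sum_{m_1<\dots<m_k}\det\big(T^{im_l}\big)_{i,l}\;x_{m_1}\wedge\dots\wedge x_{m_k}.$$

By the rearrangement inequality, the determinant is a monic polynomial in $T$ of degree $\sum_i im_i$.

If $m_i>j_i$ for some $i$, then the $k-i+1$ forms $x_{m_i},\dots,x_{m_k}$ vanish on the $i$ vectors $w_1,\dots,w_i$, and the corresponding term vanishes on $W$. Among the other terms, the one with $m_i=j_i$ for all $i$ has strictly largest degree, and it is positive on our basis. Hence the sum is positive on that basis for large $T$. There are finitely many faces, so one threshold serves for all of them. ∎

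From now on faces carry the echelon orientation, unless stated otherwise.

### 3.2. Rails and slices

**Definition 3.2.1** (Railed polytope). A polytope $P\subseteq\mathbb R^n$ is *railed* if for every vertex $v$ and every $j$, the vectors $v'-v$, with $v'$ adjacent to $v$, include at most one positive and at most one negative vector of level $j$.

Every face of a railed polytope is railed. By (P2), the property depends only on the normal fan.

In this subsection and the next, $P$ is railed and $h=x_n$ is not constant on $P$. Let $h(P)=[a,b]$. For $t\in[a,b]$, we regard the slice $P_t=P\cap h^{-1}(t)$ as a polytope in $\mathbb R^{n-1}$. The bottom slice $Q=P_a$ is a face of $P$, hence is railed.

**Lemma 3.2.2** (Slice lemma). *All the slices $P_t$, for $a\le t\le b$, have the same normal fan.*

*Proof.* The edges on which $h$ is not constant are those of level $n$. By (P1) and the hypothesis, a vertex of height $<b$ has exactly one ascending edge, and a vertex of height $>a$ has exactly one descending edge. These edges therefore form disjoint paths from height $a$ to height $b$, which together contain every vertex. We call them *rails*.

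The vertices of $P_t$ are the vertices of $P$ of height $t$ and the points where edges cross that height. Each rail provides exactly one. Thus all slices have the same number of vertices.

Let $s<s'$ be consecutive heights of vertices of $P$. The part of $P$ between these heights is the convex hull of its two extreme slices. So for $t=(1-\theta)s+\theta s'$ with $0<\theta<1$, we have

$$P_t=(1-\theta)P_s+\theta P_{s'}.$$

By (P3), the normal fan of $P_t$ refines those of $P_s$ and $P_{s'}$. The three fans have the same number of maximal cones, so they are equal. ∎

**Notation 3.2.3.** For a face $K=Q^\lambda$ of $Q$, let $K_t=(P_t)^\lambda$. By Lemma 3.2.2, the map $K\mapsto K_t$ is a well-defined isomorphism of face posets, and $K_t$ has direction space $\vec K$. If $J\subseteq[a,b]$ is a point or a closed interval, put

$$K[J]=\bigcup_{t\in J}K_t\times\{t\}.$$

### 3.3. Columns

**Lemma 3.3.1.**

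1. *Every face of $P$ is uniquely of the form $K[J]$, and its dimension is $\dim K+\dim J$.*
2. *For each face $K$ of $Q$, there are heights $a=t_0<\dots<t_r=b$ such that the faces of the form $K[J]$ are exactly those for which $J$ is one of*
$$\{t_0\},\ [t_0,t_1],\ \{t_1\},\ \dots,\ [t_{r-1},t_r],\ \{t_r\}.$$

*Proof.* (1) Write a face as $F=P^{\lambda+\mu h}$, with $\lambda\in(\mathbb R^{n-1})^*$ and $\mu\in\mathbb R$. Put $J=h(F)$ and $K=Q^\lambda$. For $t\in J$, the slice of $F$ at height $t$ is $(P_t)^\lambda=K_t$. Hence $F=K[J]$. Uniqueness and the dimension formula follow from Notation 3.2.3.

(2) Fix $t\in[a,b]$ and a point of $\operatorname{relint}K_t\times\{t\}$. By (P4), it lies in the relative interior of exactly one face of $P$. Again by (P4), it lies in the relative interior of a face $K'[J]$ if and only if $K'=K$ and $t\in\operatorname{relint}J$.

So, as $K[J]$ ranges over faces, the sets $\operatorname{relint}J$ partition $[a,b]$ into finitely many points and open intervals. Such a partition has the stated form. ∎

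We call the list of faces in (2) the *column over $K$*, read upwards.

**Lemma 3.3.2** (Sign lemma). *Let $E=K'[J']$ be a facet of $F=K[J]$. Then one of the following holds.*

1. *$K'=K$, and $J'$ is an endpoint of the interval $J$. In this case $[F:E]$ equals $(-1)^{\dim K}$ at the upper endpoint and $-(-1)^{\dim K}$ at the lower one.*
2. *$K'$ is a facet of $K$, and $\dim J'=\dim J$. In this case $[F:E]=[K:K']$.*

*Proof.* The inclusion $E\subseteq F$ gives $J'\subseteq J$, and then $K'\subseteq K$ on taking a slice. The two cases follow by counting dimensions.

We first describe the orientation of $F$. If $J$ is a point, then $\vec F=\vec K$ as oriented spaces. Otherwise $\vec F=\vec K\oplus\mathbb Rv$ for any $v\in\vec F$ with $h(v)>0$, and $\operatorname{Lev}F=\operatorname{Lev}K\cup\{n\}$. Since $n$ is the last level, a positive basis of $\vec K$ followed by $v$ is a positive basis of $\vec F$.

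In case (1), the vector $v$ is outward at the upper endpoint and $-v$ is outward at the lower one. Moving it from the first position to the last contributes the sign $(-1)^{\dim K}$.

In case (2), choose $\xi$ with $F^\xi=E$, and choose $t\in J'$. Restricting $\xi$ to $\mathbb R^{n-1}$, we have $(K_t)^\xi=K'_t$. If $K=Q^\lambda$, then for small $\epsilon>0$,

$$(K_t)^\xi=(P_t)^{\lambda+\epsilon\xi}=(Q^{\lambda+\epsilon\xi})_t=(K^\xi)_t.$$

Thus $K^\xi=K'$, and a vector $u\in\vec K$ that is outward for $K'$ is also outward for $E$.

Let $B$ be a positive basis of $\vec{K'}$. If $J$ is a point, both incidence numbers are the sign of the basis $(u,B)$ of $\vec K$. Otherwise, choose $v\in\vec E$ with $h(v)>0$. Then $(B,v)$ is a positive basis of $\vec E$, and $(u,B,v)$ is positive in $\vec F$ exactly when $(u,B)$ is positive in $\vec K$. ∎

### 3.4. The pasting theorem

**Theorem 3.4.1** (Railed polytopes are pasting diagrams). *Let $P\subseteq\mathbb R^n$ be railed, and give it the frame (1) with $T$ large enough. There is a unique total order $\prec$ on the faces of $P$ such that*

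1. *every arrow $F\to F'$ of the flow graph satisfies $F\prec F'$;*
2. *any two consecutive faces are joined by an arrow.*

*In particular, $C(P)$ is a strong Steiner complex, and $\nu C(P)$ is a strict $\omega$-category freely generated by one $k$-cell for each $k$-face of $P$.*

*Proof.* By Proposition 3.1.2, we may work with the echelon orientation. We argue by induction on $n$, the case $n=0$ being trivial. If $x_n$ is constant on $P$, we delete this coordinate, which changes neither levels nor orientations.

Otherwise, the induction hypothesis gives an order on the faces of $Q$. List the faces of $P$ column by column in that order. Read the column over $K$ upwards if $\dim K$ is even, and downwards if $\dim K$ is odd.

For (1), first consider an arrow within the column over $K$, so that Lemma 3.3.2(1) applies. If $\dim K$ is even, the arrows are

$$K[\{t_{i-1}\}]\longrightarrow K\big[[t_{i-1},t_i]\big]\longrightarrow K[\{t_i\}].$$

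If $\dim K$ is odd, they are reversed. In both cases they follow the list.

By Lemma 3.3.2(2), an arrow from the column over $K$ to the column over a different face $K'$ lies over an arrow $K\to K'$ in the flow graph of $Q$. By induction $K\prec K'$, so this arrow also follows the list.

For (2), consecutive faces within a column are incident. Now let $K\prec K'$ be consecutive faces of $Q$. By induction one is a facet of the other, so their dimensions have opposite parities. The reading of the first column therefore ends at the same height $t\in\{a,b\}$ at which the reading of the second begins. One of $K[\{t\}]$ and $K'[\{t\}]$ is a facet of the other, so they are joined by an arrow.

Properties (1) and (2) say that $\prec$ is the transitive closure of the flow graph, which proves uniqueness and acyclicity. The last assertion follows from Proposition 2.2.3 and Theorem 2.1.2. ∎

## 4. Families of railed polytopes

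We write $e_1,\dots,e_n$ for the standard basis of $\mathbb R^n$, and $[n]=\{1,\dots,n\}$.

### 4.1. Zonotopes

Let $R$ be a finite set of nonzero, pairwise nonparallel vectors. We say that $R$ is *supersolvable* in the given coordinates if any two of its vectors of the same level span a plane containing a vector of $R$ of smaller level. The normals of a supersolvable hyperplane arrangement have this property in coordinates adapted to a maximal chain of modular flats; see [BEZ90].

**Proposition 4.1.1.** *If $R$ is supersolvable, the zonotope $\sum_{\rho\in R}[0,\rho]$ is railed.*

*Proof.* The normal cone of a vertex is a chamber of the arrangement defined by $R$. Suppose that the vertex has two edge vectors $\alpha,\beta$ of the same level and sign. Then some vector of $R$ is parallel to $\gamma=p\alpha-q\beta$, with $p,q>0$.

If $\lambda$ is in the relative interior of the wall with outer normal $\alpha$, then $\lambda(\alpha)=0$ and $\lambda(\beta)<0$, so $\lambda(\gamma)>0$. On the wall with outer normal $\beta$, we find $\lambda(\gamma)<0$ in the same way. So a hyperplane of the arrangement cuts the interior of the chamber, which is impossible. ∎

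**Example 4.1.2** (Permutohedra). The permutohedron of type $A$ is the zonotope of the roots $e_j-e_i$, for $i<j$. For type $B$, one adds the roots $e_j+e_i$ and $e_j$. In both cases, the difference of two of these roots of the same level is a multiple of a root of smaller level. Both permutohedra are therefore railed.

### 4.2. Quotientopes

Let $Z$ be a permutohedron of type $A$ or $B$. Its graph, directed along the positive edge vectors, is the Hasse diagram of the weak order, which is a lattice. Let $\equiv$ be a lattice congruence on it. As in any finite lattice, the classes are intervals, and the maps sending a class to its least and to its greatest element preserve order.

Reading [Rea05] proved that gluing the chambers in each class gives the maximal cones of a fan, and that two of these cones share a wall exactly when their classes form a cover in the quotient lattice. A *quotientope* is a polytope with this normal fan. One exists for every congruence in type $A$ [PS19] and in type $B$ [PPR23]. The associahedra and cyclohedra of [HL07] are examples.

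**Proposition 4.2.1.** *Every quotientope of type $A$ or $B$ is railed.*

*Proof.* Consider a positive edge vector $\alpha$ from the vertex of a class $C$ to that of a class $C'$. The common wall of their cones contains a wall between two chambers, which is crossed upwards in passing from $C$ to $C'$. So $C'$ covers $C$.

Let $m$ be the greatest element of $C$. Since $m<\max C'$, there is an element $m'$ covering $m$ with $m'\le\max C'$. Its class is strictly above $C$ and at most $C'$, hence equals $C'$. The wall between the chambers $m$ and $m'$ thus lies in the wall between $C$ and $C'$. So $\alpha$ is a positive multiple of an edge vector of $Z$ at $m$.

The vertex $m$ depends only on $C$, and $Z$ is railed. Hence the vertex of $C$ has at most one positive edge vector of each level. For negative edge vectors, use the least element of $C$. ∎

### 4.3. Sums of simplices

Let $H$ be a set of nonempty subsets of $[n]$. Put $\Delta_A=\operatorname{conv}\{e_i\mid i\in A\}$ and $P_H=\sum_{A\in H}\Delta_A$.

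**Definition 4.3.1** ([CHMMM23]). The set $H$ is in *hyperfect elimination order* if the following holds. Whenever $A,B\in H$, possibly equal, have the same greatest element $j$, and $y\in A\setminus\{j\}$ and $z\in B\setminus\{j\}$ are distinct, there is an $X\in H$ with
$$\{y,z\}\subseteq X\subseteq(A\cup B)\setminus\{j\}.$$

The next statement is a reformulation of the unique parent–child property of [CHMMM23]. We include its proof.

**Proposition 4.3.2.** *If $H$ is in hyperfect elimination order, then $P_H$ is railed.*

*Proof.* Let a vertex maximise $\sum w_ix_i$, with distinct weights $w_i$. The *head* of $A\in H$ is its element of greatest weight. Let $\sqsubseteq$ be the partial order on $[n]$ generated by placing the elements of each $A$ below its head. The normal cone of the vertex consists of the weights that are monotone for $\sqsubseteq$. By (P2), its edge vectors are positive multiples of the vectors $e_y-e_z$, where $z$ covers $y$.

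We must therefore show that each $j$ covers at most one element of $[j-1]$, and is covered by at most one.

If $z$ covers $y$, then some $A\in H$ contains $y$ and has head $z$. If $\max A>\max(y,z)$, the definition with $A=B$ gives a smaller such set. So we may assume that $\max A=\max(y,z)$.

Suppose that $j$ covers distinct $y,z<j$, through sets $A,B$ with greatest element and head $j$. Take $X$ as in the definition. Its head $u$ satisfies $y,z\sqsubseteq u\sqsubset j$. This forces $y=u=z$, a contradiction.

Suppose that distinct $y,z<j$ cover $j$, through sets $A,B$ with greatest element $j$ and heads $y,z$. Take $X$ again. As $X\subseteq A\cup B$, its head is $y$ or $z$. Thus $y$ and $z$ are comparable, so they cannot both cover $j$. ∎

**Example 4.3.3** (Graph associahedra and operahedra). Number the vertices of a chordal graph so that the smaller neighbours of each vertex form a clique. Let $H$ consist of the connected sets of vertices, so that $P_H$ is the graph associahedron [Pos09]. In Definition 4.3.1 one can take $X=(A\cup B)\setminus\{j\}$, since a path through $j$ in $A\cup B$ can be shortened to avoid $j$.

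Paths give the associahedra. Line graphs of trees are chordal, and give the operahedra [Lap22].

**Example 4.3.4** (Multiplihedra). Let $H$ consist of the intervals of $\{2,\dots,n\}$ and the pairs $\{1,i\}$. Then $P_H$ is a multiplihedron, realised as the shuffle of a point and an associahedron [CP24]. For $y<z$ as in Definition 4.3.1, take $X=\{1,z\}$ if $y=1$, and $X=\{y,\dots,z\}$ otherwise.

**Corollary 4.3.5.** *In every dimension, the above realisations of the associahedra, permutohedra, multiplihedra, cyclohedra and operahedra have frames for which their chain complexes are strong Steiner complexes. The same holds for supersolvable zonotopes, for quotientopes of types $A$ and $B$, and for graph associahedra of chordal graphs.*

*Proof.* Apply Theorem 3.4.1 to Propositions 4.1.1, 4.2.1 and 4.3.2. ∎

## 5. Higher associators

### 5.1. Signs in generalised permutohedra

A *generalised permutohedron* is a polytope whose edges are parallel to vectors $e_j-e_i$. Write $x(B)=\sum_{i\in B}x_i$. The direction space of a face $F$ is cut out by the equations $x(B)=0$, where $B$ ranges over the blocks of a partition of $[n]$. The set $\operatorname{Lev}F$ consists of the elements that are not least in their block. The partition of a facet of $F$ is obtained by splitting one block in two.

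Let $c_F(j)$ be the number of elements of $\operatorname{Lev}F$ smaller than $j$.

**Lemma 5.1.1.** *Let a facet $E$ of $F$ split a block into $B_1$ and $B_2$, with $\min B_1<\min B_2=j$. Then $[F:E]=(-1)^{c_F(j)}$ if $E$ maximises $x(B_2)$ on $F$, and $[F:E]=-(-1)^{c_F(j)}$ if $E$ minimises it.*

*Proof.* We have $\operatorname{Lev}F=\operatorname{Lev}E\cup\{j\}$ and $B_2\setminus\{j\}\subseteq\operatorname{Lev}E$. The forms $\omega_F$ and $\omega_E$ of Definition 3.1.1 therefore satisfy

$$\omega_F=(-1)^{c_F(j)}\,x_j\wedge\omega_E=(-1)^{c_F(j)}\,x(B_2)\wedge\omega_E.$$

Evaluate this on an outward vector followed by a positive basis of $\vec E$, noting that $x(B_2)$ vanishes on $\vec E$. ∎

**Example 5.1.2.** Theorem 3.4.1 does not extend to all generalised permutohedra. Write $ij$ for $e_i+e_j\in\mathbb R^5$, and take the convex hull of all the points $ij$ with $i<j$, except $24$ and $15$. This is the base polytope of a matroid of rank $2$.

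It has a square face $S$ with vertices $14,34,12,23$, and a square face $S'$ with vertices $25,35,12,13$. By Lemma 5.1.1, its flow graph contains the cycle

$$14\to[14,34]\to S\to[12,23]\to23\to[23,25]\to25\to[25,35]\to S'\to[12,13]\to13\to[13,14]\to14.$$

### 5.2. Sources and targets of trees

Let $\mathcal K_r\subseteq\mathbb R^{r-1}$ be the sum of the simplices $\Delta_A$ over all intervals $A\subseteq[r-1]$. This is Loday's associahedron [Lod04, Pos09]. Its faces are the planar rooted trees with $r$ leaves whose nodes have at least two inputs.

The coordinate $j$ corresponds to the *gap* between the leaves $j$ and $j+1$. This gap belongs to the node at which the paths from these two leaves to the root meet. In the tree maximising $\sum w_jx_j$, the root node has the gaps of greatest weight, and the subtrees are obtained recursively. The blocks of a face are thus the sets of gaps of its nodes. Its levels are the gaps that are not the first gap of their node.

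**Theorem 5.2.1.** *Let $t$ be a tree, and consider a node with gaps $g_1<\dots<g_{l-1}$. Let $t'$ be obtained by grouping the inputs $i,\dots,i+q-1$ of this node under a new node, where $2\le q\le l-1$. In the strong Steiner complex $C(\mathcal K_r)$,*

$$[t:t']=\begin{cases}(-1)^{c_t(g_q)}&\text{if } i=1,\\ -(-1)^{c_t(g_i)}&\text{if } i\ge2.\end{cases}$$

*In particular, if $m_r$ is the corolla with $r$ leaves and $\circ_i$ denotes grafting on the leaf $i$, then*

$$dm_r=\sum_{\substack{p+q=r+1\\ p,q\ge2}}\Big((-1)^q\,m_p\circ_1m_q+\sum_{i=2}^p(-1)^{i-1}\,m_p\circ_im_q\Big).$$

*Proof.* The new node receives the gaps $g_i,\dots,g_{i+q-2}$, and its parent keeps the others. On $t$, the facet $t'$ maximises the sum of the coordinates kept by the parent.

If $i=1$, the block $B_2$ of Lemma 5.1.1 is that of the parent, and its least element is $g_q$. If $i\ge2$, it is that of the new node, and its least element is $g_i$. This gives the first formula. For the corolla, $g_j=j$ and $c_t(j)=j-2$ for $j\ge2$. ∎

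**Example 5.2.2.** Edges go from $A(BC)$ to $(AB)C$, so they generate the Tamari order. The order $\prec$ on the faces of the pentagon, with one line for each column, is

$$\begin{aligned}&a(b(cd))\prec a(bcd)\prec a((bc)d)\prec a(bc)d\prec(a(bc))d\\ \prec{}&(abc)d\prec abcd\prec ab(cd)\\ \prec{}&(ab)(cd)\prec(ab)cd\prec((ab)c)d.\end{aligned}$$

The $3$-cell $abcde$ has the five sources
$$(abc)de,\quad a(bc)de,\quad a(bcd)e,\quad a(bcde),\quad abc(de),$$
and the four targets
$$(ab)cde,\quad (abcd)e,\quad ab(cd)e,\quad ab(cde).$$

### 5.3. Grafting

For a tree $s$, let $d_js$ be the part of $ds$ made of the facets that lose the level $j$.

**Proposition 5.3.1.** *For trees $s$ and $t$,*

$$d(s\circ_it)=\sum_{j<i}(d_js)\circ_it+(-1)^{c_s(i)}\,s\circ_idt+(-1)^{\dim t}\sum_{j\ge i}(d_js)\circ_it.$$

*Proof.* A facet of $s\circ_it$ splits a node of $s$ or a node of $t$. In increasing order, the levels of $s\circ_it$ are those of $s$ smaller than $i$, then the $\dim t$ levels of $t$, then the remaining levels of $s$. Now apply Theorem 5.2.1. ∎

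The tensor product of based complexes, with $d(s\otimes t)=ds\otimes t+(-1)^{\dim s}s\otimes dt$, models the Gray product [Ste04]. By the proposition, the facet $m_p\circ_im_q$ has complex $C(\mathcal K_p)\otimes C(\mathcal K_q)$ when $i=p$, and $C(\mathcal K_q)\otimes C(\mathcal K_p)$ when $i\le2$. In the other cases the levels of the two factors are interleaved. No other choice of orientations turns grafting into an operad structure for the Gray product.

**Proposition 5.3.2.** *There is no choice of orientations on the faces of the associahedra for which all the maps $s\otimes t\mapsto s\circ_it$ are chain maps.*

*Proof.* Suppose that there is one. For faces $s,t$ of $\mathcal K_3$, put

$$m(s,t)=(m_2\circ_1s)\circ_4t=(m_2\circ_2t)\circ_1s,$$

and extend bilinearly. Then both $s\otimes t\mapsto m(s,t)$ and $t\otimes s\mapsto m(s,t)$ are chain maps. The first gives

$$d\,m(m_3,m_3)=m(dm_3,m_3)-m(m_3,dm_3),$$

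and the second gives the opposite value. The boundary of the square $m(m_3,m_3)$ would thus vanish, which is absurd. ∎

## Appendix A. Omitted proofs

*Proof of Proposition 2.2.3.* Let $F$ be a face of dimension $m\ge1$. For $1\le k\le m$, the polytope $F_k=\pi_kF$ has dimension $k$.

Let $\Phi$ be a facet of $F_k$. Its preimage $G$ in $F$ is a face of dimension at least $k-1$. It contains no $k$-face, since $\pi_k$ is injective on those, so $\dim G=k-1$. As $\pi_{k-1}$ is injective on $G$, the facet $\Phi$ is not parallel to the last axis. It is therefore an upper or a lower facet.

Let $S_{k-1}^+$ and $S_{k-1}^-$ be the sums of the preimages of the upper and of the lower facets of $F_k$. These two chains have disjoint supports. Moreover $dF=S_{m-1}^+-S_{m-1}^-$, and each of $S_0^\pm$ is a single vertex. It is enough to prove that

$$dS_k^\alpha=S_{k-1}^+-S_{k-1}^-\qquad(1\le k<m,\ \alpha=\pm),$$

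since then $\langle F\rangle_k^\alpha=S_k^\alpha$ for all $k<m$.

As $G$ ranges over the summands of $S_k^\alpha$, the polytopes $\pi_kG$ are the maximal cells of a subdivision of $F_k$, namely the projection of the upper or lower boundary of $F_{k+1}$. A facet $\tau$ of a cell is the projection of a unique ridge in that part of the boundary. Let $E$ be the preimage of this ridge in $F$. For every cell $\pi_kG$ containing $\tau$, the face $E$ is a facet of $G$, and $[G:E]=1$ exactly when $\tau$ is an upper facet of the cell.

If $\tau$ is not contained in the boundary of $F_k$, it is an upper facet of one cell and a lower facet of another. The two contributions of $E$ cancel.

Otherwise, $\tau$ lies in a single cell and in a facet $\Phi$ of $F_k$. Then $E$ is contained in the preimage of $\Phi$ and has the same dimension, so it is that preimage. Hence $\tau=\Phi$, and it is upper for the cell exactly when it is upper for $F_k$. Every facet of $F_k$ arises once in this way, which proves the formula. ∎
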